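\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Area}{\operatorname{Area}}

\title{Measure asymptotics for translation surfaces\\ with short saddle connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu$ be an ergodic $SL_2(\R)$-invariant probability measure on a stratum of translation surfaces, not supported on a closed orbit. We show that the expected number of pairs of non-parallel saddle connections with lengths at most $\epsilon_1,\epsilon_2$ is asymptotic to a positive constant times $\epsilon_1^2\epsilon_2^2$. It follows that the saddle connection counting function is in $L^p(\mu)$ exactly when $p<3$. For $k$ independent saddle connections, we show that Dozier's measure bound gives the true order of magnitude on every affine invariant manifold of dimension greater than $k$, and we refine it to an asymptotic with a power saving. We also show that the constant in that bound cannot be chosen uniformly in $\mu$.
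\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\H$ be a \emph{stratum of translation surfaces}. Its points are pairs $X=(M,\omega)$, where $\omega$ is a non-zero holomorphic $1$-form, with zeros of prescribed orders, on a compact Riemann surface $M$. We write $\Sigma$ for the set of zeros, which we take to be labeled; marked points are allowed. The group $SL_2(\R)$ acts on the unit area locus $\H^1$.

A straight segment that meets $\Sigma$ exactly in its endpoints is a \emph{saddle connection}. Our saddle connections are oriented. We use the same letter $s$ for a saddle connection and its holonomy vector in $\C$, so that $|s|$ is its length.

Let $L_{\epsilon_1,\epsilon_2}\subset\H^1$ be the set of surfaces with two non-parallel saddle connections of lengths at most $\epsilon_1$ and $\epsilon_2$. Dozier \cite{Doz} proved that every ergodic invariant probability measure is \emph{strongly regular}, meaning that $\mu(L_{\epsilon_1,\epsilon_2})=O(\epsilon_1^2\epsilon_2^2)$. One surface can carry arbitrarily many such pairs. Our first theorem says that the bound survives when they are all counted, and that it then becomes an asymptotic formula.

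\begin{thm}[Pair asymptotics]\label{thm:pairs}
Let $\mu$ be an ergodic $SL_2(\R)$-invariant probability measure on $\H^1$. Let $P_{\epsilon_1,\epsilon_2}(X)$ be the number of pairs $(s_1,s_2)$ of non-parallel saddle connections on $X$ with $|s_i|\le\epsilon_i$. Then $\int P_{\epsilon_1,\epsilon_2}\,d\mu=O(\epsilon_1^2\epsilon_2^2)$ for all $\epsilon_1,\epsilon_2>0$, and there is a constant $c_\mu$ such that
$$\int P_{\epsilon_1,\epsilon_2}\,d\mu=(c_\mu+o(1))\,\epsilon_1^2\epsilon_2^2\qquad\text{as }\epsilon_1\epsilon_2\to0.$$
Moreover $c_\mu>0$ if and only if $\mu$ is not supported on a closed orbit.
\end{thm}

Theorem \ref{thm:main} below determines the measure itself, for any number of saddle connections. Dozier's bound is an input to both proofs.

\subsection{Previous work}

Avila-Matheus-Yoccoz \cite{AMY} proved $\mu(L_{\epsilon,\epsilon})=o(\epsilon^2)$ for every invariant probability measure. Before \cite{Doz}, strong regularity was known for Masur-Veech measure \cite{MS} and in rank one \cite{Ngu}. Matching lower bounds were noted for Masur-Veech measure, in \cite{AC} for two saddle connections and in \cite{Doz} for $k$ of them in $\H(1^{2k})$.

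Let $N(X,R)$ be the number of saddle connections of length at most $R$. For Masur-Veech measure, Athreya-Cheung-Masur \cite{ACM} showed that $N(\cdot,R)\in L^2$. Their method gives $L^{2+\kappa}$ for a small $\kappa>0$, which Athreya-Fairchild-Masur \cite{AFM} used to count pairs with bounded \emph{virtual area} $|s_1\wedge s_2|$. Bonnafoux \cite{Bon} extended both results to all ergodic measures. Gottlieb Fenves \cite{GF} computed the resulting constants for Veech surfaces and for certain loci of torus covers. For those loci they are affine functions of the area bound near $0$. Fu-Sanchez \cite{FS}, in their study of gap distributions, point to the need for an asymptotic count of pairs as the virtual area tends to zero. Corollary \ref{cor:area} gives one for every ergodic measure.

\subsection{Any number of short saddle connections}

By Eskin-Mirzakhani \cite{EMi}, each ergodic $\mu$ comes from an \emph{affine invariant manifold} $\M\subset\H$. In period coordinates $\M$ is locally a finite union of subspaces defined over $\R$, and it carries a measure $\mu_\M$ that is locally a multiple of Lebesgue measure. The measure $\mu=\mu^1_\M$ of a subset of $\M^1=\M\cap\H^1$ is the $\mu_\M$-measure of the cone that it spans in $\{\Area\le1\}$. Put $d=\dim_\C\M$. The closed orbits are the case $d=2$.

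As in \cite{Doz}, saddle connections on $X\in\M$ are \emph{$\M$-independent} if they define linearly independent functionals on $T_X\M$. (We ignore the null set where $\M$ crosses itself.) Let $L^\M_{\epsilon_1,\ldots,\epsilon_k}$ be the set of $X\in\M^1$ that have $\M$-independent saddle connections $s_1,\ldots,s_k$ with $|s_i|\le\epsilon_i$. The main theorem of \cite{Doz} states that, for all $\epsilon_i>0$,
\begin{equation}\label{eq:dozier}
\mu\big(L^\M_{\epsilon_1,\ldots,\epsilon_k}\big)=O(\epsilon_1^2\cdots\epsilon_k^2).
\end{equation}

Below, $A\lesssim B$ means $A\le CB$ with $C$ depending on $\M$ and on any fixed auxiliary exponent, and $A\asymp B$ means $A\lesssim B\lesssim A$.

\begin{thm}[Measure asymptotics]\label{thm:main}
Let $\M$ be any affine invariant manifold, of complex dimension $d$, and let $\mu=\mu^1_\M$.
\begin{enumerate}[(i)]
\item If $k<d$, then for all $\epsilon_1,\ldots,\epsilon_k>0$,
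$$\mu\big(L^\M_{\epsilon_1,\ldots,\epsilon_k}\big)\asymp\prod_{i=1}^k\min(\epsilon_i,1)^2.$$
\item If $k<d$ and $\epsilon_1,\ldots,\epsilon_k>0$ are fixed, there are $\Phi>0$ and $\kappa>0$ with
$$\mu\big(L^\M_{t\epsilon_1,\ldots,t\epsilon_k}\big)=\Phi\,t^{2k}+O(t^{2k+\kappa})\qquad\text{as }t\to0.$$
\item If $k=d$, then $L^\M_{\epsilon_1,\ldots,\epsilon_d}$ is null whenever the product of the two largest $\epsilon_i$ is below a positive constant depending on $\M$.
\end{enumerate}
\end{thm}

For $k>d$ there are no independent $k$-tuples. Part (i) is uniform in the ratios of the $\epsilon_i$, but we do not claim this for the error term in (ii).

\subsection{Applications of Theorem \ref{thm:pairs} (Pair asymptotics)}

The first application is proved along with the theorem, in Section \ref{sec:proofs}.

\begin{cor}[Small virtual area]\label{cor:area}
The expected number of pairs of saddle connections with $|s_1|,|s_2|\le1$ and $0<|s_1\wedge s_2|\le A$ is $(8c_\mu/\pi+o(1))A$ as $A\to0$.
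\end{cor}

The second replaces the exponent $2+\kappa$ of \cite{AFM,Bon} by the optimal one.

\begin{thm}[Integrability]\label{thm:Lp}
Let $\mu$ be ergodic and not supported on a closed orbit, and let $R>0$. Then $N(\cdot,R)\in L^p(\mu)$ if and only if $p<3$. More precisely, for every $\delta>0$ and all large $T$,
$$T^{-3}\lesssim\mu\{X:N(X,1)\ge T\}\lesssim T^{-3+\delta}.$$
\end{thm}

So the Siegel-Veech transform of any bounded compactly supported function is in $L^p$ for all $p<3$. On a closed orbit $N(\cdot,R)$ is bounded, because non-zero virtual areas are bounded below \cite{SW10}.

\begin{proof}[Proof of Theorem \ref{thm:Lp} given Theorem \ref{thm:pairs}]
Any disc about $0$ is covered by finitely many $SL_2(\R)$-images of any other, so it is enough to prove the tail bounds. The lower one is Lemma \ref{lem:cyl}(iii).

Suppose that $N(X,1)\ge T$. By the Eskin-Masur bound (Theorem \ref{thm:EM}), $X$ has a saddle connection of length at most $\eta=CT^{-1/(1+\delta)}$. Only boundedly many saddle connections are parallel to it, so $P_{\eta,1}(X)\ge T/2$ for large $T$. By Markov's inequality and Theorem \ref{thm:pairs}, such surfaces have measure $\lesssim\eta^2/T\lesssim T^{-3+2\delta}$.
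\end{proof}

\subsection{Two strengthenings that fail}

One would like the constant in strong regularity to depend only on the stratum. This is impossible, and ergodicity cannot be dropped.

\begin{thm}[Non-uniformity]\label{thm:nonuniform}
There is $c>0$ such that, for each small $\epsilon$, some ergodic invariant probability measure on $\H^1(2)$ gives $L_{\epsilon,\epsilon}$ mass at least $c\epsilon^3$. There is also a single, non-ergodic, invariant probability measure that gives it mass at least $c\epsilon^3/(\log\epsilon)^2$ for all small $\epsilon$.
\end{thm}

\begin{proof}
For an integer $m\ge4$, define $r\in(0,1/3)$ by $r+1/r=m$. Remove an axis-parallel square of side $r$ from $\C/\Z[i]$ and glue opposite sides of the hole. This gives $X_m\in\H(2)$. Its homology has a basis $a_1,b_1,a_2,b_2$ with periods $1,i,r,ir$, in which $a_1\cdot b_1=1$, $a_2\cdot b_2=-1$, and the two pairs are orthogonal. Define
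$$Ta_1=a_2,\quad Ta_2=ma_2-a_1,\quad Tb_1=b_2,\quad Tb_2=mb_2-b_1.$$
Then $T$ is self-adjoint, multiplies periods by $r$, and generates a proper quadratic order of non-square discriminant $D=m^2-4$. So $X_m$ generates a component of the Weierstrass curve $W_D$ \cite{Cal,McM}. By Bainbridge \cite{Bai}, $\chi(W_D)$ is $-9/2$ times the Euler characteristic of the Hilbert modular surface, which is $O(D^{3/2})$ by Siegel's formula. Thus the closed $SL_2(\R)$-orbit of $X_m$ has Haar volume $O(m^3)$.

The only holonomy vectors of $X_m$ shorter than $1/2$ are $\pm r,\pm ir$. A Veech group element within $1/2$ of the identity must therefore fix $r$ and $ir$, and is trivial. Hence $g\mapsto gX_m$ is injective on a small neighborhood of the identity that does not depend on $m$. After rescaling to unit area, the image lies in $L_{3/m,3/m}$. The probability measure $\mu_m$ on the orbit therefore gives this set mass at least $cm^{-3}$. For the first claim take $m=\lceil3/\epsilon\rceil$. For the second, normalize $\sum_{j\ge2}j^{-2}\mu_{2^j}$.
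\end{proof}

We do not know whether $3$ is the best uniform exponent.

\begin{rmk}[Triples]
One might also hope to count with multiplicity in \eqref{eq:dozier} for every $k$. This fails for $k=3$. In $\H(1,1)$, glue a torus of area about $1$ to a torus of area $a$ along a slit $s_1$ with $|s_1|\le\epsilon_1$. Keep the shapes of both tori in a compact set, and suppose $C\epsilon_1\epsilon_2\le a\le\epsilon_2^2/C$ with $C$ large. Each primitive vector $v$ of the small torus with $|v|\le\epsilon_2$ has $|v\wedge s_1|<a$, so generically it gives a closed saddle connection that does not cross the slit. This produces $\gtrsim\epsilon_2^4/a^2$ independent triples $(s_1,v,v')$. A dyadic range of $a$ has measure $\asymp\epsilon_1^2a^2$. Summing over the ranges, the expected number of independent triples with lengths at most $\epsilon_1,\epsilon_2,\epsilon_2$ is $\gtrsim\epsilon_1^2\epsilon_2^4\log(\epsilon_2/\epsilon_1)$ when $\epsilon_2$ and $\epsilon_1/\epsilon_2$ are small.
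\end{rmk}

\subsection{Heuristic for Theorems \ref{thm:pairs} and \ref{thm:main}}

If $k$ independent periods can be made small freely, they occupy a polydisc of volume $\asymp\epsilon_1^2\cdots\epsilon_k^2$. The danger is that the equations of $\M$ force further periods to be small as well. We rule this out by finding a surface in $\M$ with $d-1$ independent horizontal saddle connections. The one remaining parameter stretches the horizontal cylinders and restores the area.

Large multiplicities come mainly from cylinders of small circumference $w$ and height at most $1$. Such a cylinder is crossed by about $1/w$ saddle connections of bounded length, and it occurs with probability about $w^3$. This is harmless for the second moment and fatal for the third.

\subsection{Outline of the proofs}
\begin{itemize}
\item Section \ref{sec:background} fixes notation and states the results that we quote.
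\item Section \ref{sec:charts} shows that Delaunay triangulations cut $\M$ into finitely many semialgebraic pieces. This is the source of the asymptotics.
\item Section \ref{sec:lower} proves the lower bound in Theorem \ref{thm:main}.
\item Section \ref{sec:count} bounds a moment of the number of short saddle connections.
\item Section \ref{sec:proofs} assembles the proofs. There, invariance reduces Theorem \ref{thm:pairs} to the case where both saddle connections have comparable length.
\end{itemize}

\section{Background}\label{sec:background}

\subsection{Conventions}

Fix $\M$ and $\mu=\mu^1_\M$. We call the local linear pieces of $\M$ \emph{branches}. Each has the form $W=V\otimes\C$ with $V\subset H^1(X,\Sigma;\R)$. Since $\M$ is closed and locally linear, branches can be continued. That is, a path in $\H$ that starts on a branch $W$, and whose periods stay in $W$, remains on that branch. The density of $\mu_\M$ with respect to Lebesgue measure on $W$ is constant along such a path.

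Let $E$ be the number of edges in a triangulation with vertex set $\Sigma$. The number of saddle connections in a given direction, and the number of pairwise disjoint cylinders, are bounded in terms of $\H$. For a cylinder with core curve $\gamma$, let $\gamma^*\in H^1(X,\Sigma;\R)$ be the class that counts signed crossings with $\gamma$.

We use Delaunay decompositions as in \cite{MS}. Call $X\in\M$ \emph{generic} if it lies on only one branch, its Delaunay decomposition is a triangulation, and parallel saddle connections on it are $\M$-dependent. Almost every surface is generic. Indeed, four points of the plane cannot be concyclic after every element of $SL_2(\R)$ is applied, and the wedge product of two independent classes is a non-zero polynomial on $W$. Dependent saddle connections are always parallel, since $W$ is defined over $\R$. In particular $L_{\epsilon_1,\epsilon_2}$ and $L^\M_{\epsilon_1,\epsilon_2}$ agree up to a null set.

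Let $\ell_1(X)$ be the length of the shortest saddle connection. Let $\ell_2(X)$ be the least $R$ for which there are two non-parallel ones of length at most $R$. By \eqref{eq:dozier},
\begin{equation}\label{eq:two}
\mu\{\ell_1\le a,\ \ell_2\le b\}\lesssim a^2b^2.
\end{equation}

\subsection{Quoted results}

\begin{thm}[Algebraicity \cite{Fil}]\label{thm:filip}
$\M$ is a quasi-projective subvariety of $\H$.
\end{thm}

\begin{thm}[{\cite[Theorem 5.1]{EMa}}; see also {\cite[Lemma 6.4]{AFM}}]\label{thm:EM}
For each $\delta>0$ there is $C$ such that $N(X,R)\le C(R/\ell_1(X))^{1+\delta}$ for all $X\in\H^1$ and $R\le1$.
\end{thm}

\begin{thm}[Siegel-Veech formula \cite{Vee,EMa}]\label{thm:SV}
For each interval $I$ there is $c(I)<\infty$ such that, for all $R$, the expected number of cylinders with area in $I$ and circumference at most $R$ is $c(I)R^2$.
\end{thm}

The next statement is contained in the geometric compactification theorem of \cite{EKZ}, and also in the compactness of the space of multi-scale differentials \cite{BCGGM}.

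\begin{thm}[Scaling limits]\label{thm:scaling}
Let $(M_n,\omega_n)\in\H$, and suppose that the pointed curves $(M_n,\Sigma)$ converge to a stable curve. Along a subsequence, for each irreducible component $Y$ there are $\lambda_{Y,n}>0$ such that $\omega_n/\lambda_{Y,n}$ converges to a non-zero form on $Y$, uniformly on compact sets avoiding the nodes.
\end{thm}

By Hurwitz's theorem, the limit has no zeros outside $\Sigma$ and the nodes. Finally, we need the one-parameter case of a theorem of Comte-Lion-Rolin.

\begin{thm}[Semialgebraic volumes \cite{CLR}]\label{thm:CLR}
Let $S\subset(0,1)\times\R^n$ be semialgebraic, with fibers $S_t$ of finite volume. For small $t$, the volume of $S_t$ is a polynomial in $\log t$ whose coefficients are convergent Puiseux series in $t$, with finitely many negative powers. In particular, if the volume is $O(t^a)$, then it equals $ct^a+O(t^{a+\kappa})$ for some $c\ge0$ and $\kappa>0$.
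\end{thm}

\section{Semialgebraic Delaunay charts}\label{sec:charts}

Delaunay regions and volumes of semialgebraic families were combined by Fu \cite{Fu} to study flat cone spheres. For an affine invariant manifold, the difficulty is that a Delaunay region is not compact, so it might meet infinitely many branches.

\subsection{Tight saddle connections}

\begin{defn}
A saddle connection $s$ is \emph{tight} if its midpoint has distance $|s|/2$ from $\Sigma$. Equivalently, the open disc with diameter $s$ immerses in $X-\Sigma$.
\end{defn}

Each half of a tight saddle connection is a shortest path between its endpoints. If the Delaunay decomposition is a triangulation, every tight saddle connection is one of its edges. The next lemma is the standard argument for Gabriel graphs in the plane.

\begin{lemma}[Splitting]\label{lem:split}
If $s$ is not tight, then it is a side of an immersed triangle whose other sides $s',s''$ are saddle connections meeting at an obtuse angle. The triangle meets $\Sigma$ only at its vertices, and $|s'|^2+|s''|^2<|s|^2$.
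\end{lemma}

\begin{proof}
One of the two open half-discs on $s$ fails to immerse. On that side, enlarge a circular segment with chord $s$ until its arc first meets a point $p\in\Sigma$. This happens before the half-disc is reached, so $s$ subtends an obtuse angle at $p$. Join $p$ to the endpoints of $s$ inside the segment.
\end{proof}

Repeated splitting terminates, as there are finitely many saddle connections shorter than $s$. It produces a binary \emph{splitting tree} with root $s$, whose leaves $e_1,\ldots,e_n$ are tight and satisfy
\begin{equation}\label{eq:tree}
[s]=[e_1]+\cdots+[e_n]\quad\text{in }H_1(X,\Sigma;\Z),\qquad\sum|e_i|^2\le|s|^2.
\end{equation}
In particular, tight saddle connections generate $H_1(X,\Sigma;\Z)$.

\subsection{Intersecting the charts with $\M$}

Let $\tau$ be one of the finitely many combinatorial triangulations with numbered, oriented edges and vertex set $\Sigma$. A class $z\in H^1(\tau,\Sigma;\C)$ that makes every triangle non-degenerate and positively oriented defines a surface $X_z$. Let $\mathcal D_\tau$ be the set of $z$ for which $X_z\in\H$ and $\tau$ is its Delaunay decomposition. This is an open semialgebraic cone, on which $z\mapsto X_z$ is locally inverse to period coordinates.

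\begin{lemma}[Finitely many branches]\label{lem:finite}
Only finitely many subspaces of $H^1(\tau,\Sigma;\C)$ occur as branches of $\M$ at points of $\mathcal D_\tau$.
\end{lemma}

\begin{proof}
Suppose that $W_1,W_2,\ldots$ are distinct branches. Choose $z_n\in\mathcal D_\tau$ at which $W_n$ is the only branch, and put $X_n=X_{z_n}=(M_n,\omega_n)$. We pass to subsequences freely, and constants in this proof may depend on the sequence. Assume that $(M_n,\Sigma)$ converges to a stable curve $M_\infty$, and apply Theorem \ref{thm:scaling}.

\medskip\noindent\emph{Step 1: a fixed tangent space.} This step follows \cite[Section 4]{Doz}. Take the universal deformation of $M_\infty$ over a polydisc. It has a coordinate $t_j$ for each node, near which the family is $\{uv=t_j,\ |u|,|v|\le1\}$. In a smaller closed polydisc, let $S$ be a set on which every $t_j$ is non-zero and has argument in a prescribed interval of length $\pi$. Finitely many such sets cover the smooth fibers, so we may assume that all $X_n$ lie over $S$. Since $S$ is simply connected, the groups $H_1(M,\Sigma;\Z)$ of the fibers over $S$ are all identified.

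By Theorem \ref{thm:filip}, the smooth points of the projectivization of $\M$ lying over $S$ form a relatively compact semianalytic subset of the projectivized Hodge bundle. Such a set has finitely many connected components \cite{BM}, and the tangent space of $\M$ is constant on each. So we may assume that $T_{X_n}\M$ does not depend on $n$ under the identification.

We will show that the classes of the tight saddle connections of the $X_n$ lie in a finite set. Then, along a subsequence, the same edges of $\tau$ are tight and each has a constant class. As they generate homology, the isomorphism between $H_1(\tau,\Sigma)$ and the homology over $S$ is constant. So $W_n$ is constant, which is a contradiction.

\medskip\noindent\emph{Step 2: winding near a node.} Near a node, write $\omega_n=f_n\,du/u$. The function $f_n$ has no zeros, and $uf_n'/f_n$ converges on both circles $|u|=1$ and $|v|=1$. Hence the winding number $b$ of $f_n$ is eventually constant. The function $uf_n'/f_n-b$ is uniformly bounded, and its constant Laurent coefficient is zero. Cauchy's estimates and integration give, for $|u|,|v|\le1/2$,
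$$\omega_n=c_nu^b\big(1+O(|u|+|v|)\big)\frac{du}{u}.$$
Fix a small $\rho$, and call $\{|u|,|v|\le\rho\}$ the \emph{neck}. We claim that $\varphi=\arg u$ changes by a bounded amount along any length-minimizing straight segment in the neck.

Suppose $b\ne0$. Along the segment, $\arg(\dot u/u)$ differs from $\theta_0-b\varphi$ by less than $\pi/2$, for a constant $\theta_0$. So $\varphi$ is increasing whenever $\theta_0-b\varphi\equiv\pi/2$ modulo $2\pi$, and decreasing whenever $\theta_0-b\varphi\equiv-\pi/2$. It cannot cross the former values downwards or the latter upwards. Hence it changes by at most $2\pi$.

Suppose $b=0$. Integrating, $\omega_n$ is a constant multiple of $dw/w$ for a coordinate $w=u\exp(O(|u|+|v|))$. For small $\rho$ the neck therefore lies in a flat cylinder. A minimizing segment winds at most halfway around it, and the claim follows.

\medskip\noindent\emph{Step 3: bounded classes.} Removing the sets $\{|u|,|v|<\rho/2\}$ leaves one \emph{thick piece} for each component $Y$ of $M_\infty$. Its flat diameter is $O(\lambda_{Y,n})$. Let $\sigma$ be half of a tight saddle connection. Since $\sigma$ is minimizing, its length between its first and last visits to this piece is $O(\lambda_{Y,n})$. Crossing an annulus $\{\rho/2\le|u|\le\rho\}$ of the piece costs length at least a constant times $\lambda_{Y,n}$. So $\sigma$ is a union of boundedly many arcs, each lying in a thick piece or in a neck.

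The family is smoothly trivial away from the nodes, and each $\arg t_j$ is bounded on $S$. Hence a fixed class in $H^1(M,\Sigma;\R)$ can be represented on $M_n$ by a closed form with three properties: it vanishes near $\Sigma$; it is uniformly bounded on the thick pieces; and it is a fixed multiple of $d\arg u$ on each neck. On the thick piece of $Y$ this form is $O(|\omega_n|/\lambda_{Y,n})$. Together with Step 2, this bounds its integral over $\sigma$. Applying this to a basis of cohomology shows that the tight classes lie in a finite set.
\end{proof}

\begin{prop}[Finite decomposition]\label{prop:pieces}
There are finitely many \emph{pieces} $Q$, each an open semialgebraic cone in a branch $W$ and contained in some $\mathcal D_\tau$, and constants $c_Q>0$, such that for every measurable $f\ge0$,
$$\int f\,d\mu=\sum_Qc_Q\int_{\{z\in Q:\ \Area(z)\le1\}}f\left(X_z/\sqrt{\Area(z)}\right)dz.$$
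\end{prop}

\begin{proof}
By continuation of branches, the preimage of $\M$ in $\mathcal D_\tau$ is a union of connected components of the sets $W\cap\mathcal D_\tau$. On each component, $\mu_\M$ has constant density. There are finitely many $W$ by Lemma \ref{lem:finite}, and a semialgebraic set has finitely many components, all semialgebraic. Take these as the pieces, for all $\tau$. The number of preimages of a generic surface is the number of edge labelings divided by the order of its translation automorphism group. By ergodicity this is almost everywhere constant, and we absorb it into $c_Q$.
\end{proof}

\section{Lower volume bound}\label{sec:lower}

\subsection{Many horizontal saddle connections}

We collapse cylinders, as in \cite{MW}, but in a way that does not leave the stratum.

\begin{lemma}[One twist]\label{lem:onetwist}
There are a horizontally periodic surface $X_0=(M_0,\omega_0)\in\M$ and a branch $V\otimes\C$ at $X_0$ such that the only classes in $V$ vanishing on all horizontal saddle connections are the multiples of $\Im\omega_0$.
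\end{lemma}

\begin{proof}
By Smillie-Weiss \cite{SW04}, $\M$ contains a horizontally periodic surface $X$. Shear it so that it has no vertical saddle connection. Its vertical flow is then minimal. Let $C_i$ be the horizontal cylinders, with core curves $\gamma_i$ and heights $h_i$, and choose a branch $V\otimes\C$. The $\gamma_i^*$ are linearly independent, and $\Im\omega=\sum h_i\gamma_i^*\in V$. Among non-zero vectors $h'\ge0$ with $\sum h_i'\gamma_i^*\in V$, choose one of minimal support.

Rescale each $C_i$ vertically to height $(1-t)h_i+th_i'$, for $0\le t<1$. The periods stay in $V\otimes\C$. We claim that this path converges in $\H$ as $t\to1$. Take a horizontal segment $J$ inside a cylinder with $h_i'>0$. By minimality, $X$ is a finite union of vertical flow rectangles over $J$. The deformation changes only their heights and the positions of the singular points on their sides. Every vertical segment leaving $J$ begins in a surviving cylinder. So the heights, and the vertical distances from singular points to $J$, have positive limits. No side contains two singular points, because there is no vertical saddle connection. This proves the claim.

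The limit $X_0$ lies on the same branch, and it is the union of the cylinders with $h_i'>0$. A class vanishing on its horizontal saddle connections is a combination of the corresponding $\gamma_i^*$. Suppose that $V$ contained such a combination not proportional to $\sum h_i'\gamma_i^*$. Adding a suitable multiple of it to $h'$ would give a non-zero, non-negative vector of smaller support.
\end{proof}

\subsection{Volume near $X_0$}

\begin{prop}[Lower bound]\label{prop:lower}
If $0<\epsilon_1\le\cdots\le\epsilon_{d-1}\le1$, then
$$\mu\big(L^\M_{\epsilon_1,\ldots,\epsilon_{d-1}}\big)\gtrsim\epsilon_1^2\cdots\epsilon_{d-1}^2.$$
\end{prop}

\begin{proof}
Take $X_0$ and $W=V\otimes\C$ from Lemma \ref{lem:onetwist}, and put $\sigma=\Im\omega_0$. Let $\mathcal E$ be the set of horizontal saddle connections, oriented to the right. Let $C_i,\gamma_i,h_i$ now refer to the cylinders of $X_0$, and choose a saddle connection $\xi_i$ crossing $C_i$ upwards.

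\medskip\noindent\emph{Step 1: a convex chart.} Let $\Omega\subset W$ be the open convex cone on which, for all $e\in\mathcal E$ and all $i$,
$$|\arg z(e)|<\frac{\pi}{16},\qquad\Big|\arg z(\xi_i)-\frac\pi2\Big|<\frac\pi8,\qquad\Im z(\xi_i)>10\sum_{e\in\mathcal E}\Re z(e).$$
For $z\in\Omega$, draw the bottom and top of $C_i$ as polygonal lines with edge vectors $z(e)$ and period $z(\gamma_i)$, offset by $z(\xi_i)$. These lines are disjoint, at distance greater than $|z(\gamma_i)|$. Gluing the annuli that they bound gives a surface $X_z\in\H$ with periods $z$. The cone $\Omega$ contains a vertical stretch of $X_0$. Hence every $X_z$ lies in $\M$, and $\mu_\M$ has constant density on $\Omega$.

Every $e\in\mathcal E$ is tight on $X_z$. Indeed, all other edges of a polygonal line through $e$ have positive inner product with $e$. So the rest of that line avoids the open strip perpendicular to $e$ and based on $e$. The opposite line is too far away to meet the half-disc on $e$.

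\medskip\noindent\emph{Step 2: adapted coordinates.} The polyhedral cone
$$F_1=\{x\in V/\R\sigma:\ x(e)\ge0\text{ for all }e\in\mathcal E\}$$
contains no line, by Lemma \ref{lem:onetwist}, and has $\Re\omega_0$ in its interior. Choose faces $F_1\supset F_2\supset\cdots\supset F_d=\{0\}$ with $\dim F_j=d-j$. For $j<d$, choose $u_j\in V$ projecting to the relative interior of $F_j$, and choose $e_j\in\mathcal E$ vanishing on $F_{j+1}$ but not on $F_j$. Then $u_j(e_j)>0$, and $u_i(e_j)=0$ for $i>j$. So $e_1,\ldots,e_{d-1}$ are $\M$-independent, and $u_1,\ldots,u_{d-1},\sigma$ is a basis of $V$. Number the cylinders so that $e_{d-1}$ lies on the boundary of $C_1$.

Put $\epsilon=\epsilon_{d-1}$ and let $K$ be a large constant. Let $Z$ be the set of $z=\sum z_ju_j+\zeta\sigma$ with
\begin{gather*}
\epsilon_j/2<|z_j|<\epsilon_j,\qquad|\arg z_j|<\pi/16,\\
\zeta=\frac{z(\gamma_1)}{h_1}(p+iq),\qquad0<p<1,\qquad K\epsilon^{-2}<q<2K\epsilon^{-2}.
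\end{gather*}
Note that $z(\gamma_1)$ does not depend on $\zeta$. Each $z(e)$ is a non-zero, non-negative combination of the $z_j$. Hence it lies in the required sector, and
$$|z(e_j)|\lesssim\epsilon_j,\qquad|z(\gamma_1)|\asymp\epsilon,\qquad|z(\gamma_i)|\lesssim\epsilon.$$
Also $z(\xi_i)=h_i\zeta+O(\epsilon)$ and $|\zeta|\asymp K/\epsilon$. So $Z\subset\Omega$ if $K$ is large enough. Fix such a $K$. Then $\Area(X_z)\asymp1$ on $Z$. For fixed $z_j$, the variable $\zeta$ ranges over a rectangle of area $\asymp1$. Thus $Z$ has volume $\asymp\prod\epsilon_j^2$.

\medskip\noindent\emph{Step 3: bounded multiplicity.} On a generic surface there are boundedly many ways to choose tight saddle connections to play the roles of the elements of $\mathcal E$. Such a choice determines the $z_j$. It also determines the annulus $C_1$, and hence $z(\xi_1)$ modulo $\Z z(\gamma_1)$. Since $0<p<1$, it determines $\zeta$. So $z\mapsto X_z$ is almost everywhere boundedly many-to-one on $Z$, and the image has $\mu_\M$-measure $\gtrsim\prod\epsilon_j^2$.

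The image lies in the part of bounded area of the cone over $L^\M_{C\epsilon_1,\ldots,C\epsilon_{d-1}}$, for a constant $C\ge1$. Replacing each $\epsilon_j$ by $\epsilon_j/C$ finishes the proof.
\end{proof}

\section{Counting short saddle connections}\label{sec:count}

This section follows the strategy of \cite{ACM,Bon}, while keeping track of the dependence on the length scale.

\subsection{Thin cylinders}

A version of part (i) below is proved in \cite{Bon} using the multi-scale compactification.

\begin{lemma}[Thin cylinders]\label{lem:cyl}
Let $c(I)$ be as in Theorem \ref{thm:SV}.
\begin{enumerate}[(i)]
\item We have $c((0,a])\lesssim a$. The surfaces that have a cylinder of circumference at most $w$ and height at most $h$ form a set of measure $\lesssim w^3h$.
\item If $d\ge3$, then $c((0,a])\gtrsim a$ for small $a$.
\item If $d\ge3$, then $\mu\{N(\cdot,1)\ge T\}\gtrsim T^{-3}$ for large $T$.
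\end{enumerate}
\end{lemma}

\begin{proof}
If two cylinders cross, the circumference of each is at least the height of the other. So cylinders whose height exceeds their circumference are pairwise disjoint, and there are boundedly many of them.

(i) Consider cylinders with area in $(a/2,a]$ and circumference in $(\sqrt a/4,\sqrt a/2]$. Their expected number is $\frac3{16}a\,c((a/2,a])$. Their heights lie in $(\sqrt a,4\sqrt a]$, so a surface has boundedly many, and a surface that has one satisfies $\ell_2\le5\sqrt a$. By \eqref{eq:two}, $c((a/2,a])\lesssim a$. Summing over dyadic intervals gives the first claim. The set in the second claim has measure at most $c((0,wh])w^2$.

(ii) Take a generic $X\in\M^1$ with branch $W=V\otimes\C$, and rotate it so that it has a horizontal cylinder \cite{Mas}. Let $C_i$ be all the horizontal cylinders, with core curves $\gamma_i$ and heights $h_i$. Wright's Cylinder Deformation Theorem \cite{Wri} says that $\sum h_i\gamma_i^*\in V$.

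We choose $v=\sum b_i\gamma_i^*\in V$ with $b_i>0$ and $\max b_i/h_i=1$, so that reducing the heights to $h_i-b_i$ leaves positive total area. If the $C_i$ do not cover $X$, take $b=h$. If they do, genericity implies that the horizontal saddle connections span a line in $V^*$. Its annihilator has dimension $d-1\ge2$ and consists of combinations of the $\gamma_i^*$. So we can take $b$ close to $h$ but not proportional to it, and then rescale.

For $z$ in a small ball of $W$ about $X$, the $C_i$ persist, with a common direction $\theta(z)$ and heights $h_i(z)$. Subtracting $iv$ from $z$ leaves their complement unchanged and replaces their heights by $h_i(z)-b_i\cos\theta(z)$. Put
$$g(z)=\min_i\big(h_i(z)/b_i\big)-\cos\theta(z).$$
Where $g(z)>0$, this operation gives a surface $F(z)\in\M$ of area $\asymp1$. It has a cylinder of bounded circumference and of area $\lesssim g(z)$. The function $g$ is continuous, vanishes at the center of the ball, and satisfies $g(z+itv)=g(z)+t\cos\theta(z)$ for real $t$. By Fubini's theorem, $\{0<g<a\}$ has volume $\gtrsim a$.

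The map $F$ is a translation in period coordinates. From $F(z)$ and the list of cylinders $C_i$ we recover the surface at $z$, by adding $iv$. Given one of these cylinders, there are boundedly many possible lists, as they are all parallel. So the expected number of cylinders with circumference $O(1)$ and area $O(a)$ is $\gtrsim a$, which proves (ii).

(iii) By (i) and (ii), there is a constant $\beta>0$ such that $c((\beta\eta,\eta/4])\gtrsim\eta$ for small $\eta$. So the expected number of cylinders with area in $(\beta\eta,\eta/4]$ and circumference in $(\eta/2,\eta]$ is $\gtrsim\eta^3$. Their heights lie in $(\beta,1/2]$. For $\eta<\beta$ a surface therefore has boundedly many, and the surfaces that have one form a set of measure $\gtrsim\eta^3$. Such a cylinder is crossed by at least $1/\eta-1$ saddle connections of length at most $1$. Take $\eta=1/(2T)$.
\end{proof}

\subsection{A moment bound}

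The next lemma is a variant of \cite[Lemma 3.2]{ACM}.

\begin{lemma}[Counting bound]\label{lem:count}
For almost every $X\in\M^1$ and every $R\ge\ell_2(X)$, either $N(X,R)\lesssim(R/\ell_2(X))^{2E}$, or $X$ has a cylinder of circumference $\lesssim\ell_1(X)$ and height at most $R$.
\end{lemma}

\begin{proof}
Let $X$ be generic. Call a saddle connection \emph{tiny} if it is shorter than $\ell_2$. The tiny ones are parallel, say horizontal. By Lemma \ref{lem:split} they are tight, since a triangle has no two parallel sides. So they are pairwise dependent Delaunay edges. The ratio of two dependent edges is constant on each of the finitely many pieces of Proposition \ref{prop:pieces}. Hence tiny saddle connections have length $\lesssim\ell_1$. We may therefore assume that no cylinder of height at most $R$ has a boundary component made of tiny saddle connections.

Consider a splitting tree of a saddle connection $s$ with $|s|\le R$. No node has two tiny children. A \emph{chain} is a sequence of nodes $s_0,s_1,\ldots,s_m$ in which each $s_i$ with $i<m$ splits into $s_{i+1}$ and a tiny edge $e_i$. We claim that $m\le2E$.

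Orient the chain upwards. The angle between $s_{i+1}$ and $e_i$ in their triangle is obtuse. So the horizontal components of $s_i$, $s_{i+1}$ and $e_i$ have the same sign, and all the $e_i$ point the same way. Each $e_i$ is attached at the bottom or at the top of $s_i$. Let $e_i,e_j$ be successive edges attached at the bottom. The saddle connections $s_{i+1},\ldots,s_j$ start at the point where $e_i$ ends and $e_j$ begins, and they all lie in the same upper half-plane sector there. So $e_i$ and $e_j$ meet at angle exactly $\pi$ on their upper side.

If more than $E$ edges are attached at the bottom, one of them repeats. The edges in between then form the bottom of a cylinder. One of the $s_i$ enters this cylinder, and so crosses it. Thus its height is at most $R$, contrary to our assumption. The same argument applies at the top, and the claim follows.

By \eqref{eq:tree}, the tree has $n\le(R/\ell_2)^2$ leaves that are not tiny. If $s$ is not tiny, there are $n-1$ nodes with two non-tiny children. Each maximal chain ends at one of these $2n-1$ nodes, so there are at most $4En$ tiny leaves. Thus $[s]$ is a sum of $O((R/\ell_2)^2)$ oriented Delaunay edges. There are $O((R/\ell_2)^{2E})$ such sums. Each class is represented by boundedly many saddle connections, since they are parallel.
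\end{proof}

\begin{prop}[Moment bound]\label{prop:moment}
There is $q>2$ such that, for all $\epsilon\le1$,
$$\int_{\{\ell_2\le\epsilon\}}N(X,\epsilon)^q\,d\mu\lesssim\epsilon^4.$$
\end{prop}

\begin{proof}
Let $\delta=1/(4E)$. Suppose that $\ell_2\le\epsilon$ and $N(X,\epsilon)\ge T\ge1$. Theorem \ref{thm:EM} gives $\ell_1\lesssim a:=\epsilon T^{-1/(1+\delta)}$. By Lemma \ref{lem:count}, either $\ell_2\lesssim b:=\epsilon T^{-1/(2E)}$, or there is a cylinder of circumference $\lesssim a$ and height at most $\epsilon$. By \eqref{eq:two} and Lemma \ref{lem:cyl}(i), these surfaces have measure
$$\lesssim a^2b^2+a^3\epsilon\lesssim\epsilon^4\,T^{-2-1/(2E)}.$$
Integrating in $T$ proves the statement with $q=2+1/(4E)$.
\end{proof}

Where $\ell_2>1$, the function $N(\cdot,1)$ is bounded. So $N(\cdot,1)\in L^2(\mu)$, as was shown in \cite{Bon}. A disc of radius $R\ge1$ is covered by $O(R^2)$ images of the unit disc under $SL_2(\R)$. Hence
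\begin{equation}\label{eq:L2}
\|N(\cdot,R)\|_{L^2(\mu)}\lesssim R^2\qquad\text{for }R\ge1.
\end{equation}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:pairs}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For the upper bound in (i), drop the conditions with $\epsilon_i>1$ and use \eqref{eq:dozier}. For the lower bound, replace $\epsilon_i$ by $\min(\epsilon_i,1)$, sort the list, extend it by $1$'s to length $d-1$, and use Proposition \ref{prop:lower}.

Now let $s_1,\ldots,s_k$ be $\M$-independent on a generic surface. Expand their non-zero exterior product in $\bigwedge^kW^*$ using \eqref{eq:tree}. Some term is non-zero, so there are $\M$-independent Delaunay edges $e_1,\ldots,e_k$ with $|e_i|\le|s_i|$. On a piece $Q$, membership in $L^\M_{t\epsilon_1,\ldots,t\epsilon_k}$ therefore says that one of finitely many tuples of edges satisfies
$$|z(e_i)|^2\le t^2\epsilon_i^2\Area(z)\qquad\text{for all }i.$$
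This condition is semialgebraic in $(t,z)$. By Proposition \ref{prop:pieces}, the measure in (ii) is a finite positive combination of volumes of semialgebraic families. Each of them is $O(t^{2k})$ by \eqref{eq:dozier}. Theorem \ref{thm:CLR} gives the asymptotic formula, and (i) gives $\Phi>0$.

If $k=d$, every edge is a real linear combination of $e_1,\ldots,e_d$ on $Q$. So $\Area(z)=\sum_{i<j}c_{ij}\,z(e_i)\wedge z(e_j)$, with coefficients from a finite set. Since the area is $1$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairs} and Corollary \ref{cor:area}]
For a Borel set $B\subset\C^2$, let $m(B)$ be the expected number of pairs of non-parallel saddle connections with $(s_1,s_2)\in B$. By \eqref{eq:L2}, $m$ is finite on bounded sets.

\medskip\noindent\emph{Step 1: disintegration.} We disintegrate $m$ as in \cite{ACM}. For $a>0$, let $\lambda_a$ be the image of $dv\,d\alpha$ on $(\C-\{0\})\times\R$ under
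$$(v,\alpha)\longmapsto\big(v,\ \alpha v\pm ia\,v/|v|^2\big),$$
summed over the two signs. This is an $SL_2(\R)$-invariant measure on $\{|v\wedge w|=a\}$. The group acts simply transitively on each non-zero level set of $v\wedge w$, and $m$ is invariant under the group and under $w\mapsto-w$. So $m=\int\lambda_a\,d\nu(a)$ for a measure $\nu$ on $(0,\infty)$.

Put $x=\epsilon_1\epsilon_2$. Direct integration gives
\begin{equation}\label{eq:phi}
\int P_{\epsilon_1,\epsilon_2}\,d\mu=x\int_{(0,x]}\phi(a/x)\,d\nu(a),\qquad\phi(u)=8\pi\int_u^1\sqrt{1-u^2/r^2}\,dr.
\end{equation}
The function $\phi$ is continuous and decreasing on $[0,1]$, with $\phi(0)=8\pi$ and $\int_0^1\phi=\pi^2$. To study $\nu$, we use the set
$$B=\big\{(v,w):\ 1/2\le|v|\le1,\ \ 0\le\langle v,w\rangle\le|v|^2,\ \ 0<|v\wedge w|\le1\big\}.$$
On $B$ both vectors have length at most $3$, and
\begin{equation}\label{eq:B}
m(tB)=\tfrac{3\pi}2\,t^2\,\nu((0,t^2]).
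\end{equation}

\medskip\noindent\emph{Step 2: the upper bound.} We have $m(tB)\lesssim t^4$, by Proposition \ref{prop:moment} when $t\le1/3$ and by \eqref{eq:L2} otherwise. So $\nu((0,x])\lesssim x$ for all $x$. By \eqref{eq:phi}, $\int P_{\epsilon_1,\epsilon_2}\,d\mu\lesssim x^2$.

\medskip\noindent\emph{Step 3: the limit.} For $K\ge1$, let $m_K(t)$ be the contribution to $m(tB)$ of the surfaces with $\ell_1\ge t/K$. By H\"older's inequality, Proposition \ref{prop:moment} and \eqref{eq:two}, for $t\le1/3$,
\begin{equation}\label{eq:tail}
0\le m(tB)-m_K(t)\le\int_{\{\ell_1\le t/K,\ \ell_2\le3t\}}N(X,3t)^2\,d\mu\lesssim t^4K^{-2(1-2/q)}.
\end{equation}

Suppose that $\ell_1\ge t/K$ and $|s|\le3t$. By \eqref{eq:tree}, a splitting tree of $s$ has at most $9K^2$ leaves. In a triangle from Lemma \ref{lem:split}, a Delaunay edge that enters through $s$ either leaves through $s'$ or $s''$, or ends at the opposite vertex. The last case happens at most $2E$ times. By induction on the tree, $s$ crosses Delaunay edges at most $18EK^2$ times.

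So on each piece $Q$, the saddle connection $s$ is an edge or follows one of finitely many itineraries through the triangles. Unfolding the triangles shows that the existence of a saddle connection with a given itinerary is a semialgebraic condition on $z$. Its holonomy is linear in $z$. The condition $\ell_1\ge t/K$ involves only the edges. By Proposition \ref{prop:pieces}, $m_K(t)$ is thus a finite positive combination of volumes of semialgebraic families, each $O(t^4)$.

By Theorem \ref{thm:CLR}, $m_K(t)/t^4$ converges as $t\to0$. Letting $K\to\infty$ in \eqref{eq:tail} shows that $m(tB)/t^4$ converges too. By \eqref{eq:B}, there is $c_0\ge0$ such that
$$\nu((0,x])=(c_0+o(1))\,x\qquad\text{as }x\to0.$$
Substituting in \eqref{eq:phi} gives the asymptotic formula, with $c_\mu=\pi^2c_0$. The expectation in Corollary \ref{cor:area} is $\int_{(0,A]}\phi\,d\nu=(8\pi c_0+o(1))A$, as claimed.

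\medskip\noindent\emph{Step 4: positivity.} If $d\ge3$, then $\int P_{\epsilon,\epsilon}\,d\mu\ge\mu(L_{\epsilon,\epsilon})\gtrsim\epsilon^4$ for $\epsilon\le1$, by Theorem \ref{thm:main}(i). So $c_\mu>0$. If $d=2$, then $P_{\epsilon,\epsilon}$ vanishes almost everywhere for small $\epsilon$, by Theorem \ref{thm:main}(iii). So $c_\mu=0$.
\end{proof}

\end{document}
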